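\documentclass[onecolumn,conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{lemma}{\bf Lemma}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\oF}{\overline{\mathbf{F}}}
\newcommand{\Dout}{\mathcal{D}^X_{out}}

\begin{document}
\title{Degrees of Freedom of the MIMO $X$ Channel:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jafar and Shamai showed that the constant MIMO $X$ channel with $M>1$ antennas per node has exactly $\frac43M$ degrees of freedom. For arbitrary numbers of antennas they placed the degrees of freedom region between a polytope and the convex hull of its integer points. We give short, self-contained proofs of both results by choosing the receive filters first. To reach $\frac43M$, each receiver keeps a \emph{random} two thirds of its signal space, and the transmitters put the interference in the discarded third. Decodability reduces to the observation that $4k$ independent equations are too many for $3k$ unknowns. No diagonalization, grouping of eigenvalues or explicit beamforming matrix is needed. The proof applies to every channel allowed by the original theorem, and it removes the hypothesis that the product channel matrix is nondefective. For almost every complex channel we also give a code in closed form, valid for all $M\geq1$ and verified by one subtraction at each receiver. For unequal numbers of antennas, a single null space computation replaces the case analysis in the innerbound.
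\end{abstract}

\section{Introduction}
The degrees of freedom of a Gaussian network measure how fast its capacity grows with the logarithm of the transmit power. For a point to point multiple input multiple output (MIMO) link they equal the rank of the channel matrix \cite{Telatar}. When the antennas belong to nodes that cannot cooperate, part of this rank is lost. The two user interference channel with $M$ antennas per node retains only $M$ of its $2M$ dimensions \cite{JF}. Maddah-Ali, Motahari and Khandani \cite{MMK} found that the same physical channel supports $\lfloor\frac43M\rfloor$ degrees of freedom if each transmitter has a message for each receiver. Jafar and Shamai \cite{JS} proved that the exact value for this $X$ channel is $\frac43M$ when $M>1$. Their theorem is one of the basic examples of interference alignment, and our aim is to simplify its proof.

Later work has extended the result in several directions. Cadambe, Jafar and Wang \cite{CJW} settled the complex case $M=1$ by treating real and imaginary parts as separate dimensions, a technique called asymmetric complex signaling. The real case $M=1$ is settled in \cite{MGK} through Diophantine approximation. For generic complex channels with unequal numbers of antennas, the outerbound of \cite{JS} is shown to be tight for the sum rate by Agustin and Vidal \cite{AV}, and for the whole region by Wang and Varanasi \cite{WV}. Schemes that combine $\frac43M$ degrees of freedom with a diversity gain are built from the Alamouti code for $M=2$ in \cite{LJJ,LJ}, and from cyclic division algebras for $M\geq2$ by Ganesan and Srinath \cite{GS}.

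\subsection{The MIMO $X$ Channel}
Transmitter $j$ has $M_j$ antennas, receiver $i$ has $N_i$ antennas, and
\[
\bY_i=\bH_{i1}\bX_1+\bH_{i2}\bX_2+\bZ_i,\qquad i\in\{1,2\}.
\]
The complex $N_i\times M_j$ matrices $\bH_{ij}$ are constant and known at every node. The noises $\bZ_i$ are independent, white and Gaussian, and each input has average power at most $\rho$. There are four independent messages, with $W_{ij}$ sent from transmitter $j$ to receiver $i$. The region $\mathcal D^X$ consists of the tuples of limits $d_{ij}=\lim_{\rho\to\infty}R_{ij}(\rho)/\log\rho$ of simultaneously achievable rates, and $\eta_X^\star$ is the largest value of $\sum d_{ij}$ on it. ``Almost every'' refers to Lebesgue measure, so such statements hold with probability one when the coefficients have a joint density.

Write $i'=3-i$ and $j'=3-j$. The polytope $\Dout$ of \cite{JS} is the set of $d\in\mathbb R_+^4$ such that, for all $i,j\in\{1,2\}$,
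\begin{equation}\label{eq:out}
d_{i1}+d_{i2}+d_{i'j}\leq\max(N_i,M_j),\qquad d_{i1}+d_{i2}\leq N_i,\qquad d_{1j}+d_{2j}\leq M_j.
\end{equation}
When all four channel matrices are $M\times M$ and invertible, the product channel matrix is
\[
\bF=\bH_{11}^{-1}\bH_{12}\bH_{22}^{-1}\bH_{21}.
\]
The main result of \cite{JS}, in its strong form (Theorem 6 there), states that $\eta_X^\star=\frac43M$ whenever $M>1$, $\bF$ is nondefective, and no eigenvalue of $\bF$ has multiplicity above $\frac23M$. Theorems 2 and 3 of \cite{JS} state that $\mathrm{co}(\Dout\cap\mathbb Z^4)\subset\mathcal D^X\subset\Dout$ for almost every channel with any numbers of antennas.

\subsection{Overview of Results}
We prove all three theorems, including the converse. Theorems \ref{thm:out} and \ref{thm:in} below are the two bounds on the region. Theorem \ref{thm:main} gives $\eta_X^\star=\frac43M$ under a weaker hypothesis than that of \cite{JS}: only the real eigenvalues of $\bF$ are constrained, and only through their geometric multiplicities. A reader interested in this theorem alone needs just Lemma \ref{lem:z} and Section \ref{sec:equal}. We do not treat the separate results of \cite{JS} on cognitive message sharing.

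The achievability proofs share one idea. Each receiver decides by itself which dimensions it will keep, and the messages that it does not want are sent in the null space of its filter. Alignment is then automatic, and only the survival of the desired signals has to be checked.

Apart from linear algebra and Fubini's theorem, we use the following standard facts.
\begin{enumerate}
\item \emph{The rank bound.} Let $\bA$ be a fixed matrix and $\bZ$ Gaussian noise with a fixed nonsingular covariance. With input power proportional to $\rho$, the channel $\bA\bX+\bZ$ has capacity $\rank(\bA)\log\rho+O(1)$, or half of this if it is real \cite{Telatar}. By Fano's inequality, messages that can be decoded from such an output, given the remaining messages, have at most $\rank(\bA)$ degrees of freedom in total.
\item \emph{Null sets.} The zero set of a nonzero polynomial has measure zero. So does the image of a manifold of dimension less than $n$ under a smooth map into $\mathbb R^n$ \cite[Ch.~6]{Lee}.
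\end{enumerate}

{\it Notation:} $\mathrm{co}$ denotes the convex hull and $(x)^+=\max(x,0)$. We write $\bA^{\#}$ for the pseudoinverse of $\bA$, and $\bA^*$ for its entrywise complex conjugate, without transposition.

\section{The MIMO $Z$ Bound}
The converse rests on one inequality for three of the four messages. It is the $Z$ channel bound of \cite{JS}, and the idea of making one receiver decode all three messages comes from \cite{JF,JS}. We express it with a genie signal, as is now customary \cite{WSJ}.

\begin{lemma}\label{lem:z}
For arbitrary channel matrices, every $d\in\mathcal D^X$ satisfies
\[
d_{i1}+d_{i2}+d_{i'j}\leq N_i+M_j-\rank(\bH_{ij}),\qquad i,j\in\{1,2\}.
\]
\end{lemma}
\begin{IEEEproof}
By symmetry take $i=1$, $j=2$. Put $\bC=\bH_{22}\bH_{12}^{\#}$ and
\begin{equation}\label{eq:genie}
\bS=\bY_2-\bH_{21}\bX_1-\bC(\bY_1-\bH_{11}\bX_1)
=\bH_{22}(\bI-\bH_{12}^{\#}\bH_{12})\bX_2+\bZ_2-\bC\bZ_1.
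\end{equation}
An observer who knows $W_{21}$ and sees $(\bY_1,\bS)$ can decode $W_{11}$ and $W_{12}$ as receiver 1 does. It can then rebuild $\bX_1$, solve (\ref{eq:genie}) for $\bY_2$, and decode $W_{22}$ as receiver 2 does. Its noise $(\bZ_1,\bZ_2-\bC\bZ_1)$ has nonsingular covariance, and its channel matrix has rank at most
\[
N_1+\rank(\bI-\bH_{12}^{\#}\bH_{12})=N_1+M_2-\rank(\bH_{12}).
\]
The rank bound completes the proof.
\end{IEEEproof}

\section{Degrees of Freedom Region}
\subsection{Outerbound}
\begin{theorem}\label{thm:out}
If the four channel matrices have full rank, then $\mathcal D^X\subset\Dout$.
\end{theorem}
\begin{IEEEproof}
The first inequality in (\ref{eq:out}) is Lemma \ref{lem:z}. The second is the rank bound for $\bY_i$. For the third, reveal the messages of transmitter $j'$ and subtract its signal from $(\bY_1,\bY_2)$. The channel that remains has rank at most $M_j$.
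\end{IEEEproof}

\subsection{Innerbound}
A \emph{zero forcing scheme} for an integer tuple $d$ consists of $M_j\times d_{ij}$ precoders $\bV_{ij}$ and $(d_{i1}+d_{i2})\times N_i$ filters $\bU_i$ such that, for all $i,j$,
\begin{align}
\bU_i\bH_{ij}\bV_{i'j}&=\mathbf 0,\label{eq:null}\\
\det\big(\bU_i[\,\bH_{i1}\bV_{i1}\ \ \bH_{i2}\bV_{i2}\,]\big)&\neq0.\label{eq:det}
\end{align}
An empty determinant equals $1$. After filtering and inverting the matrix in (\ref{eq:det}), a receiver sees each desired stream alone, in Gaussian noise whose variance does not depend on $\rho$. Such a scheme therefore achieves $d$.

\begin{theorem}\label{thm:in}
For almost every channel, $\mathrm{co}(\Dout\cap\mathbb Z^4)\subset\mathcal D^X$.
\end{theorem}
\begin{IEEEproof}
There are finitely many integer points, and time sharing gives their convex hull, so fix $d\in\Dout\cap\mathbb Z^4$. We may assume that all $\bH_{ij}$ and both matrices $[\bH_{i1}\ \bH_{i2}]$ have full rank.

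\emph{One receiver.} Let $m_j=\min(N_1,M_j)$. The ranges of $\bH_{11}$ and $\bH_{12}$ have dimensions $m_1$ and $m_2$, and their sum has dimension $\min(N_1,m_1+m_2)$. Hence $\mathbb C^{N_1}$ has a basis whose first $m_1$ vectors span the first range and whose last $m_2$ vectors span the second. Let $\bU_1$ keep the first $d_{11}$ and the last $d_{12}$ coordinates in this basis. By (\ref{eq:out}), these two sets of coordinates are disjoint and $d_{1j}\leq m_j$. Thus \emph{some} precoders satisfy (\ref{eq:det}) at receiver 1, namely preimages of the kept basis vectors.

The range of $\bH_{1j}$ contains $d_{1j}+(m_j+d_{1j'}-N_1)^+$ of the kept basis vectors, and this number is the rank of $\bU_1\bH_{1j}$. Subtracting it from $M_j$ and using (\ref{eq:out}), we get
\begin{equation}\label{eq:kernel}
\dim\ker(\bU_1\bH_{1j})=\min\big\{M_j-d_{1j},\ \max(N_1,M_j)-d_{11}-d_{12}\big\}\geq d_{2j}.
\end{equation}
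So there are $\bV_{21},\bV_{22}$ of full column rank that satisfy (\ref{eq:null}) at receiver 1. The same construction at receiver 2 gives $\bU_2,\bV_{11},\bV_{12}$.

\emph{Both receivers.} For a pair $\bG=(\bG_1,\bG_2)$ of invertible matrices, let $\bH^{\bG}$ be the channel in which each $\bH_{2j}$ is replaced by $\bH_{2j}\bG_j$. On this channel the precoders $\bG_j^{-1}\bV_{1j}$ and $\bV_{2j}$ satisfy (\ref{eq:null}), and the determinants in (\ref{eq:det}) are
\[
\det\big(\bU_1[\,\bH_{11}\bG_1^{-1}\bV_{11}\ \ \bH_{12}\bG_2^{-1}\bV_{12}\,]\big),\qquad
\det\big(\bU_2[\,\bH_{21}\bG_1\bV_{21}\ \ \bH_{22}\bG_2\bV_{22}\,]\big).
\]
An invertible matrix can carry a matrix of full column rank to any other of the same size and rank. By the first step, neither of these rational functions of $\bG$ is therefore identically zero. Hence, for almost every $\bH$, the channel $\bH^{\bG}$ has a zero forcing scheme for almost every $\bG$. By Fubini's theorem,\footnote{The set of channels with a zero forcing scheme is measurable, since it is a projection of the $\sigma$-compact set defined by (\ref{eq:null}) and (\ref{eq:det}).} some fixed $\bG$ works for almost every $\bH$. Since $\bH\mapsto\bH^{\bG}$ is a linear bijection, almost every channel has a zero forcing scheme.
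\end{IEEEproof}

\section{Equal Antennas at All Nodes}\label{sec:equal}
Let $M_1=M_2=N_1=N_2=M$ and let the four channel matrices be invertible. Adding the four inequalities of Lemma \ref{lem:z} gives the converse,
\begin{equation}\label{eq:conv}
\eta_X^\star\leq\tfrac43M.
\end{equation}
For achievability, let receiver $i$ multiply its output by $\bH_{i1}^{-1}$, and let transmitter 2 multiply its input by $\bH_{22}^{-1}\bH_{21}$. These fixed invertible maps do not affect degrees of freedom. With the noise omitted, the channel becomes
\begin{equation}\label{eq:normal}
\bY_1=\bX_1+\bF\bX_2,\qquad \bY_2=\bX_1+\bX_2.
\end{equation}

\subsection{The Degrees of Freedom for Arbitrary Channel Matrices}
\begin{theorem}\label{thm:main}
Let $M\geq1$ and let the $\bH_{ij}$ be invertible $M\times M$ matrices. If
\begin{equation}\label{eq:hyp}
\dim\ker(\bF-\lambda\bI)\leq\tfrac23M\quad\text{for every real }\lambda,
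\end{equation}
then $\eta_X^\star=\frac43M$, and zero forcing over three channel uses attains this value.
\end{theorem}

\begin{corollary}\label{cor:ae}
For every $M\geq1$, almost every channel has $\eta_X^\star=\frac43M$.
\end{corollary}

The hypothesis of \cite[Theorem 6]{JS} implies (\ref{eq:hyp}). The corollary follows because, for almost every channel, $\bF$ has distinct eigenvalues if $M\geq2$ and is not real if $M=1$.

Before the proof we note that (\ref{eq:hyp}) is also necessary for zero forcing. Suppose that a real $\lambda$ has an eigenspace of dimension $m>\frac23M$. Conditions (\ref{eq:null}) and (\ref{eq:det}), for real or complex linear schemes over any number of channel uses, are unaffected when $\bH_{12}$ is divided by $\lambda$. After this division, (\ref{eq:normal}) shows that the whole $2M\times2M$ channel matrix has rank $M+\rank(\bF/\lambda-\bI)=2M-m<\frac43M$. By the rank bound, no zero forcing scheme reaches $\frac43M$, and if $\lambda=1$ no scheme of any kind does.

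The hypothesis enters the proof only through the following lemma.

\begin{lemma}\label{lem:count}
Let $\bA$ be a real $3k\times3k$ matrix, $k\geq1$, whose eigenspaces in $\mathbb R^{3k}$ have dimension at most $2k$. For almost every real $2k\times3k$ matrix $\bU$, the only $\bx\in\mathbb R^{3k}$ with $\bU\bx=\bU\bA\bx=\mathbf 0$ is $\bx=\mathbf 0$.
\end{lemma}
\begin{IEEEproof}
Almost every $\bU$ is injective on each of the finitely many eigenspaces, which excludes eigenvectors. For any other nonzero $\bx$, the vectors $\bx$ and $\bA\bx$ are independent, so $\bU\bx=\bU\bA\bx=\mathbf 0$ consists of $4k$ independent linear equations in the $6k^2$ entries of $\bU$. By the implicit function theorem, the solutions $(\bx,\bU)$ with such an $\bx$ form a manifold of dimension $3k+6k^2-4k<6k^2$. Its image under $(\bx,\bU)\mapsto\bU$ has measure zero.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
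Regard three uses of (\ref{eq:normal}) as one real channel on $\mathbb C^{3M}=\mathbb R^{3k}$, where $k=2M$. Let $\oF$ be the real linear map that applies $\bF$ in each use. Its eigenspace for a real $\lambda$ is $(\ker(\bF-\lambda\bI))^3$, of real dimension at most $6\cdot\frac23M=2k$.

Draw two independent real $2k\times3k$ matrices $\bU_1,\bU_2$ with independent standard Gaussian entries. Their kernels have dimension $k$ almost surely. Let $W_{ij}$ be carried by a vector $\bx_{ij}\in\ker\bU_{i'}$, and send
\[
\bX_1=\bx_{11}+\bx_{21},\qquad \bX_2=\bx_{12}+\oF^{-1}\bx_{22}.
\]
Receiver $i$ applies $\bU_i$, which removes all interference:
\[
\bU_1\bY_1=\bU_1(\bx_{11}+\oF\bx_{12}),\qquad
\bU_2\bY_2=\bU_2(\bx_{21}+\oF^{-1}\bx_{22}).
\]
If $\bx_{11}+\oF\bx_{12}=\mathbf 0$, then $\bx_{12}$ and $\oF\bx_{12}$ both lie in $\ker\bU_2$. By Lemma \ref{lem:count}, the map $(\bx_{11},\bx_{12})\mapsto\bx_{11}+\oF\bx_{12}$ is therefore almost surely injective. Its image has dimension $2k$ and depends only on $\bU_2$, so the independent matrix $\bU_1$ is almost surely injective on that image. The same argument applies at receiver 2, since $\bx_{21}+\oF^{-1}\bx_{22}=\mathbf 0$ puts $\bx_{21}$ and $\oF\bx_{21}$ in $\ker\bU_1$.

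Fix $\bU_1,\bU_2$ with these properties. Each message then has $k=2M$ real streams, free of interference, per three channel uses. Thus $d_{ij}=M/3$ is achievable for all four messages, and this meets (\ref{eq:conv}).
\end{IEEEproof}

For a real channel, with degrees of freedom normalized by $\frac12\log\rho$, the same proof of Theorem \ref{thm:main} works with $k=M$.

\subsection{A Code in Closed Form}\label{sec:closed}
For complex channels, Corollary \ref{cor:ae} can be proved without Lemma \ref{lem:count} and without any random choice. Let $\bx_{ij}\in\mathbb C^M$ carry $W_{ij}$, and use (\ref{eq:normal}) three times as follows:
\[
\begin{array}{c|ccc}
 & t=1 & t=2 & t=3\\ \hline
\bX_1(t) & \bx_{11} & \bx_{21} & \bx_{11}^*+\bx_{21}^*\\
\bX_2(t) & \bx_{12} & \bF^{-1}\bx_{22} & \bx_{12}^*+\bF^{-1}\bx_{22}^*
\end{array}
\]
Each receiver subtracts the conjugates of its first two outputs from the third:
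\begin{align*}
\bY_1(3)-\bY_1(1)^*-\bY_1(2)^*&=(\bF-\bF^*)\,\bx_{12}^*,\\
\bY_2(3)-\bY_2(1)^*-\bY_2(2)^*&=\big(\bF^{-1}-(\bF^*)^{-1}\big)\,\bx_{22}^*=\bF^{-1}(\bF^*-\bF)(\bF^*)^{-1}\bx_{22}^*.
\end{align*}
Suppose that $\bF-\bF^*$ is invertible. Receiver 1 obtains $\bx_{12}$, and then $\bx_{11}=\bY_1(1)-\bF\bx_{12}$. Receiver 2 obtains $\bx_{22}$, and then $\bx_{21}=\bY_2(2)-\bF^{-1}\bx_{22}$. These operations are fixed and real linear, so the resulting noise is Gaussian with covariance independent of $\rho$. The code delivers $4M$ complex streams in three uses, which meets (\ref{eq:conv}).

Finally, $\det(\bF-\bF^*)$ is a polynomial in the imaginary parts of the entries of $\bF$, and it is nonzero at $\bF=\sqrt{-1}\,\bI$. With the other three channel matrices fixed, $\bH_{21}\mapsto\bF$ is a linear bijection. Hence the code works for almost every channel.

\section{Comparison with Earlier Proofs}
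The three symbol extension and the pattern of alignment in Theorem \ref{thm:main} are those of \cite{JS}, and the passage to real dimensions is from \cite{CJW}. What changes is the proof of decodability, which is the bulk of the argument in \cite{JS}. There, the extended product matrix is diagonalized, its $3M$ eigenvalues are arranged in suitable triples, two beamforming matrices are written in the eigenbasis, and two linear systems of order $3M$ are solved. Lemma \ref{lem:count} and the independence of the two filters replace all four steps. They also explain the threshold $\frac23M$: it is the condition for a random third of the signal space to contain no eigenvector. The later results in \cite{WV,GS} are stated for random channels and do not include this theorem on prescribed matrices.

Subspaces that meet their image under a given matrix only in zero are a classical topic in matrix theory (see \cite{BH}), and we claim no novelty for their existence. Counting equations against unknowns is used in \cite{YGJK,BCT} to decide whether a desired alignment is possible. Lemma \ref{lem:count} uses the same kind of count to exclude an unwanted alignment.

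The code of Section \ref{sec:closed} borrows the overlapping three slot layout of \cite{LJJ,LJ,GS}. In the language of \cite{GS}, where conjugation is among the permitted maps, the block $[\bx\ \ \bx^*]$ has the column cancellation property. Our observation is that this block suffices for every $M\geq1$, with no underlying space-time code, and that decodability at both receivers then reduces to the invertibility of $\bF-\bF^*$. We make no claim about diversity.

Filters that split the $X$ channel into two noninterfering parts already appear in \cite{MMK}. The innerbound proofs in \cite{JS,WV} divide each message into zero forced, aligned and randomly directed streams, and \cite{JS} compares the resulting dimension count with (\ref{eq:out}) in three cases. In Theorem \ref{thm:in} the streams are not classified, and the outerbound inequalities appear directly in (\ref{eq:kernel}). Like the innerbound of \cite{JS}, Theorem \ref{thm:in} stops at the convex hull of the integer points. The fractional corner points for unequal antennas are obtained in \cite{WV}.

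\section{Conclusion}
Choosing the receive filters first gives short proofs of the $\frac43M$ theorem and of the integer innerbound for the MIMO $X$ channel. With equal antennas, random filters work whenever any zero forcing scheme achieves $\frac43M$, and condition (\ref{eq:hyp}) says exactly when that is. With unequal antennas, it is enough for each receiver to keep its first few and last few coordinates in a suitable basis. For almost every complex channel with equal antennas, one repetition with complex conjugation already achieves all $\frac43M$ degrees of freedom.

\begin{thebibliography}{99}
\bibitem{Telatar} E. Telatar, ``Capacity of multi-antenna Gaussian channels,'' \emph{European Trans. Telecommun.}, vol.~10, no.~6, 1999.
\bibitem{JF} S. A. Jafar and M. J. Fakhereddin, ``Degrees of freedom for the MIMO interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~7, 2007.
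\bibitem{MMK} M. A. Maddah-Ali, A. S. Motahari and A. K. Khandani, ``Communication over MIMO X channels: Interference alignment, decomposition, and performance analysis,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.
\bibitem{JS} S. A. Jafar and S. Shamai (Shitz), ``Degrees of freedom region for the MIMO $X$ channel,'' arXiv:cs/0607099. Journal version in \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~1, 2008. Theorem numbers refer to the arXiv version.
\bibitem{CJW} V. R. Cadambe, S. A. Jafar and C. Wang, ``Interference alignment with asymmetric complex signaling: Settling the H{\o}st-Madsen--Nosratinia conjecture,'' arXiv:0904.0274, 2009.
\bibitem{MGK} A. S. Motahari, S. Oveis Gharan and A. K. Khandani, ``Real interference alignment with real numbers,'' arXiv:0908.1208, 2009.
\bibitem{AV} A. Agustin and J. Vidal, ``Degrees of freedom region of the MIMO X channel with an arbitrary number of antennas,'' arXiv:1210.2582, 2012.
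\bibitem{WV} Y. Wang and M. K. Varanasi, ``Degrees of freedom of the MIMO $2\times2$ interference network with general message sets,'' arXiv:1603.01651, 2016.
\bibitem{LJJ} L. Li, H. Jafarkhani and S. A. Jafar, ``When Alamouti codes meet interference alignment: Transmission schemes for two-user X channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2011.
\bibitem{LJ} L. Li and H. Jafarkhani, ``Maximum-rate transmission with improved diversity gain for interference networks,'' arXiv:1304.5574, 2013.
\bibitem{GS} A. Ganesan and K. P. Srinath, ``Interference aligned space-time transmission with diversity for the $2\times2$ X-network,'' arXiv:1501.04775, 2015.
\bibitem{Lee} J. M. Lee, \emph{Introduction to Smooth Manifolds}, 2nd ed. Springer, 2013.
\bibitem{WSJ} C. Wang, H. Sun and S. A. Jafar, ``Genie chains: Exploring outer bounds on the degrees of freedom of MIMO interference networks,'' arXiv:1404.2258, 2014.
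\bibitem{BH} J. Barr\'{\i}a and P. R. Halmos, ``Weakly transitive matrices,'' \emph{Illinois J. Math.}, vol.~28, no.~3, 1984.
\bibitem{YGJK} C. M. Yetis, T. Gou, S. A. Jafar and A. H. Kayran, ``On feasibility of interference alignment in MIMO interference networks,'' arXiv:0911.4507, 2009.
\bibitem{BCT} G. Bresler, D. Cartwright and D. Tse, ``Settling the feasibility of interference alignment for the MIMO interference channel: The symmetric square case,'' arXiv:1104.0888, 2011.
\end{thebibliography}
\end{document}
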